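\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Simple Geodesics and Entropy on the Two-Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a Poincar\'e--Bendixson theorem for geodesics. If the geodesic flow
of a $C^\infty$ Riemannian two-sphere has zero topological entropy, then every
geodesic ray without self-intersections spirals onto a simple closed geodesic.
No assumption of curvature, genericity or integrability is made. The proof is
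not variational, and it applies equally to reversible Finsler metrics and to
affine connections. Its main step shows that an aperiodic geodesic lamination
of the sphere forces positive entropy.
\end{abstract}

\section{Introduction}

This paper is about the long-time behaviour of a geodesic on $S^2$ which never
crosses itself. For an orbit of a vector field on the sphere, the
Poincar\'e--Bendixson theorem rules out aperiodic recurrence. A simple geodesic
is not bound by that theorem, since it can come back close to itself in the
opposite direction. If one caps off a hyperbolic four-holed sphere, for example,
one obtains a smooth sphere with many simple, recurrent, non-closed geodesics.
That geodesic flow is chaotic. We ask whether it has to be.

\medskip
{\em {\bf Question} Can a smooth two-sphere whose geodesic flow has zero
topological entropy carry a simple geodesic ray which does not converge to a
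closed geodesic?}
\medskip

We have not seen the question posed in exactly this form, but it lies between two
established lines of work. The first restricts simple geodesics through
curvature. In positive curvature their lengths are bounded. Akopyan and Petrunin
\cite{AP} proved that the only convex surfaces with arbitrarily long simple
closed geodesics are the isosceles tetrahedra. Without a curvature condition,
simple closed geodesics can have unbounded length and index (Colding and
Hingston \cite{CH}).

The second line deduces positive entropy from configurations of geodesics. Denvir
and MacKay \cite{DM} obtain it from a geodesically convex subsurface of negative
Euler characteristic, such as a pair of pants bounded by closed geodesics. Alves
and Pirnapasov \cite{AlP} obtain it from suitable links of closed Reeb orbits.
On the torus, Glasmachers and Knieper \cite{GK} describe the geodesics of metrics
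with zero entropy. On the sphere, positive entropy is generic \cite{CP}, which
gives no information about an individual metric. The forcing criteria start from
closed geodesics in a prescribed position, and an aperiodic simple geodesic does
not come with any.

We answer the question in full.

\medskip
{\em {\bf Theorem} Let $S^2$ carry a $C^\infty$ Riemannian metric, reversible
Finsler metric or affine connection. If its geodesic flow has zero topological
entropy, then every simple geodesic ray spirals onto a simple closed geodesic.}
\medskip

The flat torus shows that the topology matters. The isosceles tetrahedron shows
that smoothness matters: it is the quotient of a flat torus by $\pm1$, and it has
dense simple geodesics. One consequence is a length bound in which a dynamical
hypothesis replaces positive curvature.

\medskip
{\em {\bf Corollary} If the entropy is zero and every simple closed geodesic has
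conjugate points, then the lengths of all simple geodesic arcs are bounded.}
\medskip

The mechanism is as follows. An aperiodic geodesic lamination of $S^2$ has a
complementary region $V$ with a single cusp. Take a geodesic which runs almost
parallel to the lamination and cuts across this cusp. As we slide the geodesic
forward, that crossing cannot travel round the end of $V$, so some crossing must
turn over. The turning produces a new sliding family. We show that each family
contains two disjoint new ones, at a bounded cost in time.

Sections~\ref{sec_spray} and \ref{sec_lam} give the background. We bound the time
spent in complementary regions in \S\ref{sec_gap}, and we construct a
deformation-invariant measure of time in \S\ref{sec_clock}. The doubling is
carried out in \S\ref{sec_sweep}, and the results above are deduced in
\S\ref{sec_main}.

\subsection{Reversible sprays}\label{sec_spray}

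Fix an orientation and an auxiliary Riemannian metric on $S^2$, with unit tangent
bundle $\pi:U\to S^2$.

\begin{dfn}{\em
A {\em reversible spray} is a $C^\infty$ flow $\phi$ on $U$ such that
\[
\tfrac{d}{dt}\pi(\phi_tv)=\phi_tv,\qquad \phi_t(-v)=-\phi_{-t}(v).
\]
The curves $t\mapsto\pi(\phi_tv)$ are its {\em geodesics}.
}\end{dfn}

Each structure named in the Theorem defines a reversible spray, by
reparametrising its geodesics. For metrics this is a smooth time change, which
does not affect positivity of entropy. For connections it is what we mean by the
geodesic flow.

Two geodesics which meet are either transverse there or the same curve.
Intersections therefore cannot be created by tangencies. This principle
underlies, for instance, Angenent's work on flat knots \cite{An}. We also use
Whitehead's theorem \cite{Wh} that small discs are {\em convex}: two points of
such a disc are joined in it by exactly one geodesic arc. Entropy will be detected
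by the following result.

\begin{thm}[Yomdin \cite{Yo}]\label{thm_Y}
If $f$ is a $C^\infty$ diffeomorphism of a closed manifold and $\Gamma$ is a compact
$C^\infty$ curve, then
$\limsup_{j\to\infty}\frac1j\log{\rm length}(f^j\Gamma)\le h_{\rm top}(f)$.
\end{thm}

\subsection{Geodesic laminations}\label{sec_lam}

\begin{dfn}{\em
An {\em aperiodic lamination} is a set $\Lambda=\pi(M)$, where $M$ is a minimal set
of $\phi$ which is not a periodic orbit and whose geodesics cross neither each
other nor themselves. These geodesics are the {\em leaves}. The components of
$S^2\setminus\Lambda$ are the {\em gaps}, and the leaves bounding a gap are its
{\em sides}.
}\end{dfn}

\begin{lem}\label{lem_ray}
A simple geodesic ray either spirals onto a simple closed geodesic or accumulates
on an aperiodic lamination.
\end{lem}
\pf
Transverse crossings are stable. Hence the geodesics in the $\omega$-limit set of
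the ray cross neither each other, nor themselves, nor the ray. Take a minimal
subset of the $\omega$-limit set. If it is not periodic, we are done. Otherwise
it is a simple closed geodesic $\sigma$, and the ray makes full turns arbitrarily
close to $\sigma$. By the Jordan curve theorem, in one of the two time directions
the ray stays between such a turn and $\sigma$, and so stays nearly parallel to
$\sigma$. For close turns this cannot be the backward direction, because the
initial vector is not tangent to $\sigma$. So the ray converges to $\sigma$.
\qed

Until \S\ref{sec_main} we fix an aperiodic lamination $\Lambda$. Every half-leaf is
dense in it. It has no interior, since otherwise it would be all of $S^2$ and
would define a continuous line field. Thus $\Lambda$ is transversally a Cantor set.
A symmetrised invariant probability measure on $M$ gives a holonomy-invariant
transverse measure on $\Lambda$, with full support and no atoms. The {\em measure}
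of a geodesic arc always refers to this transverse measure.

The next lemma is the usual train track description of a lamination (compare
\cite{CB}).

\begin{lem}\label{lem_gaps}
Each gap, with its sides, is the union of a compact convex geodesic polygon and
$k\ge1$ {\em cusps}. A cusp is a half-infinite chain of geodesic quadrilaterals
whose widths tend to zero. Some gap $V$ has $k=1$. The flow is minimal on the set
of all unit vectors tangent to $\Lambda$.
\end{lem}
\pf
Take a short geodesic arc $J_0$, nearly perpendicular to $\Lambda$, whose endpoints
lie in $\Lambda$ and which continues into gaps at both ends. First-return arcs of
$\Lambda$ to $J_0$ depend continuously on their initial vectors. By compactness
they are contained in finitely many thin bands, say $b$, attached to $J_0$.

Call the components of $S^2\setminus(\Lambda\cup J_0)$ {\em pieces}. The pieces inside
the bands are quadrilaterals, and only finitely many are wider than any given
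positive number. By Euler's formula the other pieces are $b+1$ discs. Between
consecutive band ends on the two sides of $J_0$ there are $2b-2$ intervals. So if
$j$ is the number of $J_0$-edges of a piece, then
\[
\sum_{\rm pieces}(2-j)=2(b+1)-(2b-2)=4 .
\]
Gaps are simply connected because $\Lambda$ is connected. Each gap is thus a tree of
pieces with finitely many vertices of valence other than two. The number $k$ of
ends of the tree is positive because no leaf is closed, and $\sum(2-j)=2-k$ over
the tree. This gives the description of the gaps and shows that some gap has
$k=1$.

The two ends of the leaf $\partial V$ run down the same cusp. Hence, for $v$ tangent
to $\partial V$, the orbits of $v$ and $-v$ have the same $\omega$-limit set. It
follows that $M=-M$.
\qed

Call the compact polygon the {\em core} of the gap. We choose the cores so that all
pieces outside finitely many of them, the {\em thick} cores, are very thin
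quadrilaterals. Every other core is a single piece. Geodesics have bounded
curvature, so sufficient thinness gives:
\begin{itemize}
\item[(T)] A geodesic arc in a chain of thin pieces is embedded. It is either
very short or a nearly parallel graph over a side. It meets each $J_0$-edge of the
chain at most once.
\end{itemize}
In particular, a geodesic which passes from a core into a cusp does not return to
the core before leaving the gap.

A {\em crossing} of a geodesic is a transverse intersection with $\Lambda$. Its
{\em angle} is the angle with the leaf, taken in $(0,\pi/2]$. If the angle is acute,
the {\em heading} is the orientation of the leaf closest to the velocity. The
{\em colour} says whether the velocity points to the left or to the right of the
heading. A {\em gap arc} is a geodesic arc in a gap which joins two crossings, its
{\em entry} and its {\em exit}. For exits through a given side, the colour and the
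heading determine each other.

We {\em deform} a geodesic arc between two crossings by varying it continuously
while its endpoints slide along their leaves. By transversality, all intermediate
crossings then slide along their own leaves and keep their order. None is created
or destroyed, and the measure between any two is constant.

\section{Geodesics inside a gap}\label{sec_gap}

A core may contain complete geodesics. We show first that these do not delay the
arcs we shall use.

\begin{lem}\label{lem_hull}
Let $R$ be a core, and suppose that the union $X$ of the complete geodesics
contained in $R$ is not empty. Then $X$ lies in a closed disc
$D\subset{\rm int}\,R$ bounded by a simple closed geodesic.
\end{lem}
\pf
Call a set {\em $r$-convex} if it contains every geodesic arc of length at most $r$
whose endpoints it contains. For small $r$ the polygon $R$ is $r$-convex. By Zorn's
lemma there is a minimal compact connected $r$-convex set $Y$ with
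$X\subset Y\subset R$.

We claim that each $p\in\partial Y$ is an interior point of a geodesic arc in $Y$.
Suppose not. Then $p\notin X$. Take a small convex disc $B$ about $p$ which misses
the compact set $X$, and consider the directions from $p$ to the points of
$Y\cap\partial B$. No two of them are opposite. No three positively span the plane,
since the chord between two of the points would meet the prolongation beyond $p$
of the arc from the third. So these directions lie in an open half-circle.

Some geodesic chord $g$ of $B$ therefore separates $p$ from $Y\cap\partial B$. Remove
from $Y$ the part of $B$ lying strictly on the side of $p$. What remains is compact
and contains $X$. It is connected because $Y\cap g$ is connected. It is $r$-convex
because an arc in $Y$ through the removed part would meet $g$ twice inside $B$. This
contradicts minimality and proves the claim.

Near a boundary point, $Y$ is thus a convex set with a geodesic arc through that
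point in its boundary. Hence $Y$ is a closed geodesic or a connected surface with
geodesic boundary. Its outer boundary curve bounds the required disc. This curve
cannot touch $\partial R$, since it would then contain an edge of $R$ and leave $R$
at a corner.
\qed

We need an invariant of arcs in $V$. Let a geodesic enter $V$ at an acute angle.
Identify $V\cup\partial V$ with the closed upper half-plane so that the heading of
the entry is the positive direction of $\R$ and $0$ lies in the core. The tangent
angle starts in $(0,\pi)$. If the geodesic exits, the continuously lifted angle ends
in $(2\pi\rho-\pi,2\pi\rho)$ for an integer $\rho$, the {\em index} of the arc. The
index is constant under deformations which keep the heading of the entry. By the
Umlaufsatz, an embedded arc has index $0$ if its exit lies to the right of its
entry, and index $1$ otherwise.

Take a copy $\R_\rho$ of $\partial V$ for each $\rho$. Join $+\infty$ of $\R_\rho$ to
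$-\infty$ of $\R_{\rho+1}$ at a point $p_\rho$, obtaining a line. Write $E$ for the
exit, regarded as a point of $\R_\rho$. Suppose two arcs run together far down the
cusp and end on opposite sides. Then the one which ends near $-\infty$ has index
larger by one, just as for embedded arcs. So $E$ extends continuously, with values
$p_\rho$, to the geodesics which run down the cusp forever.

Call a gap arc {\em regular} if it can be deformed to one which misses the thick
cores.

\begin{lem}\label{lem_time}
There is a constant $T$ such that a regular arc spends time at most $T$ in a core.
The same bound holds along a continuous family of geodesics entering $V$ with a fixed
heading, provided that the family starts with a regular arc of index $0$, for as
long as $E$ stays in $[p_{-2},p_0)$.
\end{lem}
\pf
Only the finitely many thick cores matter. If such a core $R$ contains no complete
geodesic, compactness bounds the length of all arcs in $R$. Otherwise take $D$ from
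Lemma~\ref{lem_hull}. The arcs in question miss $D$, because a deformation cannot
create an intersection with the geodesic $\partial D$. In the complement of $D$, with
ends sliding along the sides, they lie in finitely many homotopy classes. These are
the classes of arcs in cusps and, in the second statement, one more class, obtained
by moving the exit across the cusp. So they wind a bounded number of times around
$D$.

The only complete geodesic in $R\setminus{\rm int}\,D$ is $\partial D$. By compactness,
a long arc in $R\setminus D$ follows $\partial D$ closely, except for a bounded time at
each end. Bounded winding therefore implies bounded length.
\qed

In particular, these families cannot end by becoming trapped in a core.

\section{A clock for nearly tangent geodesics}\label{sec_clock}

The leaf $\partial V$ is dense in $\Lambda$. So we can choose a short arc $J\subset J_0$
which joins two components of $J_0\cap V$ and misses the thick cores. Its endpoints
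lie on $\partial V$, and there $J$ points away from $V$. Let $\ell_0$ be a compact arc of
$\partial V$, cut off by a $J_0$-edge of the cusp, which contains both endpoints of $J$.
We write $\#J(\gamma)$ for the number of times an arc $\gamma$ meets $J$.

We now choose $\theta$, $\eps$, $Z$ and $\delta$, in this order. Call a crossing
{\em tame} if its angle is at most $2\theta$. Take $\theta>0$ so small that:
\begin{itemize}
\item[(A1)] After a tame crossing, a geodesic meets $J$ within a fixed time.
\item[(A2)] A geodesic which enters $V$ tamely through $\ell_0$ follows $\partial V$
closely, as a graph, until it exits or passes the end of $\ell_0$.
\end{itemize}
Take $\eps>0$ so small that gap arcs shorter than $\eps$ miss the thick cores, and:
\begin{itemize}
\item[(A3)] All crossings within time $\eps$ of a tame crossing have its colour, and
their angles differ from its angle by less than $\theta/20$.
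\end{itemize}
The colours agree because a short geodesic arc meets each of the nearly parallel local
leaves at most once.

Only finitely many pieces exceed a given width. Hence there are a finite set $\F$ of
gaps, containing $V$, and a set $Z$ consisting of one compact interval on each of their
sides, such that:
\begin{itemize}
\item[(A4)] If a geodesic stays in a gap for time $\eps/2$ just before or just after a
crossing of angle at least $\theta/2$, then that crossing lies in $Z$.
\end{itemize}
We also fix a point $p$ on a $J_0$-edge in the cusp of $V$. We take $Z$ large enough to
contain every exit from $V$ reached from $p$ within time $\eps$.

Finally take $\delta>0$ so small that the following hold whenever a geodesic has a
crossing at time $t$ with angle in $[\theta/2,\theta]$.
\begin{itemize}
\item[(A5)] The arc $[t-\eps,t+\eps]$ has measure greater than $\delta$.
\item[(A6)] If the crossing is an exit through $Z$, then $[t,t+\eps]$ has measure greater
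than $\delta$. By reversal, the same holds for $[t-\eps,t]$ if it is an entry through $Z$.
\item[(A7)] If $[t-\eps,t]$ has measure at most $\delta$, then $[t-0.9\eps,t-0.1\eps]$
misses $\Lambda$.
\end{itemize}
All three follow by compactness, since a transverse arc of measure zero has no crossing
in its interior, and leaves accumulate on the outside of every side. From now on $C$
denotes constants depending only on these choices.

\begin{lem}\label{lem_block}
A geodesic which enters $V$ tamely at a point $x\ge0$ is embedded until it exits. If it
exits with index $0$, then its entry and exit have opposite colours.
\end{lem}
\pf
By (A2) and (T), it follows $\partial V$ in the positive direction and then moves down the
cusp. If it exits through the positive half of $\partial V$, it does so with positive
heading, and the colour has changed. If it exits through the negative half, its index
is $1$.
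\qed

Fix a base point in the core on each side of each gap. For a point $x$ on an oriented
side, let $n_0(x)$ be the signed number of points between the base point and $x$ at which
$J$ cuts across the gap. If the side is $\partial V$, let $\psi(x)\in\{0,1,2\}$ be the
number of endpoints of $J$ lying behind $x$. On other sides put $\psi=0$. Set
\[
n=n_0+\psi .
\]
Thus $n$ increases by one at each point of $J$. At a tame crossing we orient the side by
the heading. A point of $J$ lying exactly at an entry counts as behind it, and one lying
exactly at an exit counts as ahead of it. In both cases it is counted outside the gap arc.

For an arc $\gamma$ between two crossings, all of whose crossings are tame, define
\[
W(\gamma)=\#J(\gamma)+\sum\big(\psi({\rm exit})-\psi({\rm entry})\big),
\]
where the sum is over its gap arcs in $V$. Arcs deep in the cusp contribute zero, so the
sum is finite.

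\begin{lem}\label{lem_clock}
\begin{enumerate}
\item $W\ge\#J$.
\item A gap arc with tame entry $y$ and tame exit $e$ has $W=n(e)-n(y)$.
\item For an arc from an exit $c$ to an entry $y$, the number $W+n(c)-n(y)$ is constant
under deformations in which all crossings stay tame.
\item Suppose that all crossings of $\gamma$, except possibly one at its final point, are
tame, and that each visit to a core lasts at most $T$. Then
${\rm length}(\gamma)\le C(1+\#J(\gamma))$.
\end{enumerate}
\end{lem}
\pf
(1) Consider an arc in $V$ with $\psi({\rm entry})>0$. By (A2) and (T), it either exits
further along $\partial V$ with the same heading, or exits beyond $\ell_0$ heading down the
cusp, where $\psi=2$. So every term of the sum is non-negative.

(2) By (T), the arc either moves monotonically in one cusp, or moves monotonically towards
the core and then monotonically away from it. In both cases $\#J=n_0(e)-n_0(y)$.

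(3) An intersection with $J$ can appear or disappear only at an end of $\gamma$ or at an end
of $J$. When $c$ moves forward past a point of $J$, one intersection is lost and $n(c)$ grows
by one. When $y$ does so, one is gained and $n(y)$ grows by one. When an intermediate entry
into $V$ moves forward past an endpoint of $J$, one intersection is gained and the sum drops
by one. For an exit from $V$ the signs are reversed.

(4) By (A1), a bounded time after any tame crossing the geodesic meets $J$. A long subarc
without crossings is mostly in cusps, where it meets $J$ at bounded intervals.
\qed

We shall also need (2) when the exit is not tame. Let a gap arc have tame entry $y$, and let
its exit $e$ lie on an oriented side. Suppose that either $e\in Z$, or $e$ is tame and headed
along the orientation. Then
\begin{equation}\label{eq_arc}
0\le\#J\le n(e)-n(y)+C .
\end{equation}
In the second case this is the lemma. In the first, $n(e)$ is bounded. By (T), $y$ cannot lie
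far down a cusp heading outwards, so $n(y)\le C$ and $\#J\le|n(y)|+C$.

\begin{lem}\label{lem_tame}
Let an arc from an exit $c$ to an entry $y$ have measure at most $\delta$ and all angles at
most $\theta$. Suppose that the angle at $c$ is at most $\theta/2$, and that the geodesic stays
in the gap for time $\eps/2$ after $y$. Then the angle at $y$ is less than $0.6\,\theta$, and all
angles on the arc are less than $\theta$.
\end{lem}
\pf
If the angle at $y$ were at least $0.6\,\theta$, then $y\in Z$ by (A4). By (A6), $c$ would lie
within time $\eps$ of $y$, contradicting (A3). If some crossing had angle $\theta$, then by (A3)
both $c$ and $y$ would be more than $\eps$ away from it, contradicting (A5).
\qed

\section{Sweeps and their doubling}\label{sec_sweep}

Let $v_s$, $0\le s\le\pi$, be the half-circle of unit vectors at $p$ which point down the cusp,
starting and ending along $J_0$. Let $\gamma_s$ be the corresponding geodesic rays. The
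{\em oriented angle} of a crossing with an oriented side is measured in $(0,\pi)$.

\begin{dfn}{\em
A {\em sweep} consists of an interval $[a,b)\subset[0,\pi]$, an oriented side $\ell$ of a gap in
$\F$, and an exit $c(s)$ of $\gamma_s$ through $\ell$ which depends continuously on $s\in[a,b)$,
such that:
\begin{itemize}
\item[(S1)] the oriented angle at $c(a)$ is at least $\theta$;
\item[(S2)] the oriented angle is less than $\theta/2$ whenever $c(s)\notin Z$;
\item[(S3)] $n(c(s))\to+\infty$ as $s\to b$;
\item[(S4)] before $c(s)$, all crossings are tame and each visit to a core lasts at most $T$.
\end{itemize}
Here $n$ refers to the orientation of $\ell$. Let $N(s)$ be the number of intersections of
$\gamma_s$ with $J$ before $c(s)$. The {\em cost} of the sweep is $\sup_s\,(N(s)-n(c(s)))$, and
we require it to be finite.
}\end{dfn}

Since $c(a)\in Z$, costs are bounded below by $-C$.

A sweep exists. Follow the first exit of $\gamma_s$ from $V$, starting at $s=0$. At $s=\pi$ the
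first exit is on the other side of the cusp, so the exit must run off down the cusp at some first
parameter $b$. Conditions (S1)--(S4) and finiteness of the cost follow from (T) and (A4).

Consider an arc with tame crossings which starts at an exit $c$. For each of its gap arcs, with
entry $y$, define the {\em level} to be the measure from $c$ to $y$, and the {\em offset} to be
\begin{equation}\label{eq_offset}
d=W(c,y)+n(c)-n(y).
\end{equation}
By Lemma~\ref{lem_clock}(2), the exit of the gap arc gives the same number. The {\em record} of the
arc lists its gap arcs, each with its gap, level and offset, and with its index if it lies in $V$.
The record is unchanged by deformations with tame crossings. Properties (A3) and (A6) give:
\begin{itemize}
\item[(R)] Geodesics which exit through the same interval of $Z$, with the same heading and with
angles in $[\theta/2,\theta]$, have the same record up to level $\delta$. They pass this level within
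time $\eps$, so the gap arcs concerned are regular.
\end{itemize}

For each oriented side $\ell$ of a gap in $\F$, fix such a geodesic with oriented angle $\theta/2$,
and call it the {\em model}. A {\em target} is a gap arc of the model, at level at most $\delta$,
which cuts across the cusp of $V$ heading towards the core. It has index $0$.

There are targets at arbitrarily small levels. Indeed, by the minimality in Lemma~\ref{lem_gaps},
the vectors tangent to $\partial V$ which lie deep in the cusp and point towards the core accumulate
on the positive tangent of $\ell$ at the start of the model.

Given a sweep on $\ell$ and a target $\tau$, say that a parameter $s$ {\em carries} $\tau$ if $c(s)$
is headed along $\ell$ and begins an arc of $\gamma_s$ with these properties: it ends with a gap arc
in $V$; all its crossings have one colour and angle at most $\theta$; its gap arcs are regular; and
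its record is that of the model up to and including $\tau$.

\begin{prop}\label{prop_one}
There is a constant $C_1$ with the following property. Let $[a,b)$ be a sweep of cost $K$, and let
$\tau$ be a target with offset $d_\tau$. Let $s_\tau$ be the supremum of the parameters carrying
$\tau$. Then $s_\tau<b$, and there are
\begin{enumerate}
\item a gap arc $\beta$ of the model, lying in a gap of $\F$ and no later than $\tau$, with offset
$d\le d_\tau+C_1$;
\item a sweep on a subinterval of $[s_\tau,b)$, of cost at most $K+d+C_1$, all of whose parameters
carry every target which precedes $\beta$.
\end{enumerate}
\end{prop}
\pf
By (S2) and (R), every parameter at which $c$ has oriented angle $\theta/2$ carries $\tau$. Such
parameters exist by (S1)--(S3). If $s$ carries $\tau$, let $y_\tau$ be the entry of the final arc in
$V$. Lemma~\ref{lem_block} places $y_\tau$ on the negative half of $\partial V$. Hence
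\begin{equation}\label{eq_bound}
n(y_\tau)\le2,\qquad n(c)\le n(y_\tau)+d_\tau\le d_\tau+2,
\end{equation}
and $s_\tau<b$ by (S3). After $s_\tau$ the oriented angle at $c$ never equals $\theta/2$, and it is
eventually smaller. So it is at most $\theta/2$ on all of $[s_\tau,b)$.

Take parameters $s_j\to s_\tau$ which carry $\tau$. By (\ref{eq_offset}), (\ref{eq_bound}) and
Lemma~\ref{lem_clock}, the points $y_\tau(s_j)$ stay in a compact part of $\partial V$, and the arcs from
$c$ to $y_\tau$ have bounded length. A subsequence converges. By transversality, its terms and its limit
belong to a single deformation. The exits $E(s_j)\in\R_0$ have negative heading, so by (T) they cannot
tend to $+\infty$. After passing to a further subsequence, two cases remain.

\medskip\noindent{\bf Case I:} {\em the exits converge in $\R_0$.}
Then $s_\tau$ carries $\tau$. Some crossing on the corresponding arc has angle exactly $\theta$, since
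otherwise larger parameters would carry $\tau$ too. By (A3) this crossing comes more than $\eps$ after
$c$. By (A7) and (A3), the arc contains a gap arc of length at least $\eps/2$ whose exit $e$ has angle
greater than $0.95\,\theta$. By (A4), $e\in Z$. Let $y$ be the entry of this gap arc, $\beta$ the
corresponding arc of the model, and $d$ its offset. Either $\beta=\tau$, or
\[
0\le W(e,y_\tau)=d_\tau+n(y_\tau)-d-n(e).
\]
In both cases $d\le d_\tau+C$.

Continue $e$ to a maximal interval $[s_\tau,b')\subset[s_\tau,b)$. Let $\alpha(s)$ be the oriented angle
at $e(s)$ relative to the heading of $e(s_\tau)$. We claim that throughout this interval
\begin{itemize}
\item[(i)] all angles from $c$ to $y$ are at most $\theta$;
\item[(ii)] the arc from $y$ to $e$ has length at least $\eps/2$;
\item[(iii)] $\alpha\ge0.7\,\theta$.
\end{itemize}
These closed conditions hold at $s_\tau$. It suffices to show that wherever all three hold, they hold
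strictly.

For (i) this is Lemma~\ref{lem_tame}, which also bounds the angle at $y$ by $0.6\,\theta$. For (ii),
suppose the arc were shorter than $\eps$. By (A3), $e$ would have angle less than $0.65\,\theta$ and the
colour of $y$. That colour has not changed, so $e$ would have its original heading, contradicting (iii).

For (iii), suppose that $\alpha(s)=0.7\,\theta$. Then $s>s_\tau$, and $e(s)\in Z$ by (A4). The arc from $c$
to $y$ has kept its record, by (i). The arc from $y$ to $e$ is still regular, and it has its original
colours and index. By Lemma~\ref{lem_clock}(2) the offset at $e$ is still $d$. By (R), the continuation
beyond $e$ has the same record as it had at $s_\tau$, and by (A3) its angles are less than $\theta$. So $s$
carries $\tau$, which is impossible. The claim follows.

Now orient the side containing $e$ {\em against} the heading of $e(s_\tau)$. We show that $e$ defines a
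sweep on $[s_\tau,b')$. Condition (S1) is clear. Condition (S2) follows from (ii), (A4) and (iii), and (S4)
follows from (i) and Lemma~\ref{lem_time}. By (\ref{eq_offset}) and (\ref{eq_arc}), the number $N'$ of
intersections with $J$ before $e$ satisfies
\begin{equation}\label{eq_cost}
\begin{split}
N'&\le\big(K+n(c)\big)+\big(d+n(y)-n(c)\big)+\big(n(e)-n(y)+C\big)\\
&=K+d+C+n(e).
\end{split}
\end{equation}
This is the required bound on the cost.

Suppose that (S3) fails. Then $n(e)$ is bounded along a sequence tending to $b'$. If $b'=b$, this
contradicts (S3) for $c$, because $n(c)\le n(y)+d\le n(e)+d+C$. If $b'<b$, then (\ref{eq_cost}) and
Lemma~\ref{lem_clock}(4) bound the time of $e$ along the sequence. So $e$ converges to a transverse crossing
and can be continued past $b'$, contradicting maximality.

\medskip\noindent{\bf Case II:} {\em $E(s_\tau)=p_{-1}$.}
Take $\beta=\tau$, and continue $y=y_\tau$ to larger parameters. While $E\in[p_{-2},p_{-1}]$, the geodesic in
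$V$ is infinite or has index $-1$, so it is longer than $\eps$. Lemma~\ref{lem_tame} then keeps all angles
from $c$ to $y$ below $\theta$. Lemma~\ref{lem_block} keeps $y$ on the negative half of $\partial V$. Hence
(\ref{eq_bound}) continues to hold, and $y$ can be continued as in Case~I. By Lemma~\ref{lem_time}, $E$
remains defined and continuous.

By (S3) and (\ref{eq_bound}), this state cannot last until $b$. But $E$ cannot return to $\R_0$. An exit near
the negative end of $\R_0$ has small angle, has the colour of $y$, and ends a regular arc, so its parameter
would carry $\tau$. Therefore $E$ reaches $p_{-2}$ at a first parameter $b'<b$.

On some interval ending at $b'$, the exit $e$ thus runs through $\R_{-1}$ from $+\infty$ to $-\infty$. These
arcs are not embedded, so they pass through the core. Near both ends of $\R_{-1}$ their exits head down the
cusp. The heading therefore changes from positive to negative. Let $a'$ be the last parameter before $b'$ at
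which $e$ is perpendicular, and orient $\partial V$ negatively. Then $e$ defines a sweep on $[a',b')$, with
(S2) following from (A4). Its cost is bounded by (\ref{eq_cost}).

\medskip
In both cases the arc from $c$ to $y$ has been deformed with angles at most $\theta$. So every parameter of the
new sweep carries each target which precedes $\beta$.
\qed

\begin{prop}\label{prop_two}
There is a constant $C_2$ such that the interval of every sweep of cost $K$ contains two disjoint intervals
supporting sweeps of cost at most $K+C_2$.
\end{prop}
\pf
For each of the finitely many models, choose a target $\tau_1$, with offset $d_1$. By (\ref{eq_offset}), a bound
on the offset confines the entry of a gap arc of the model to a compact part of its side. So only finitely many
gap arcs of the model lie in gaps of $\F$ and have offset in $[-C_1-1,\,d_1+C_1]$. Their levels are positive.
Choose a target $\tau_2$, with offset $d_2$, which precedes all of them and precedes $\tau_1$.

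Apply Proposition~\ref{prop_one} to $\tau_1$. Suppose first that $\tau_2$ precedes the resulting arc $\beta$. All
parameters of the new sweep then carry $\tau_2$, so its half-open interval lies to the left of $s_{\tau_2}$.
Proposition~\ref{prop_one}, applied to the original sweep and $\tau_2$, gives a second sweep inside
$[s_{\tau_2},b)$. The two intervals are disjoint, and both costs are at most $K+\max(d_1,d_2)+2C_1$.

Otherwise the choice of $\tau_2$ forces the offset of $\beta$ to be less than $-C_1-1$. The new sweep then has cost
at most $K-1$, and we start again from it. Costs are bounded below, so this alternative can occur only finitely
many times in succession.
\qed

\section{Spheres with zero entropy}\label{sec_main}

\begin{thm}\label{thm_main}
A reversible spray on $S^2$ which has an aperiodic lamination has positive topological entropy. Consequently, if
the entropy is zero, every simple geodesic ray spirals onto a simple closed geodesic.
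\end{thm}
\pf
Iterating Proposition~\ref{prop_two}, we obtain for each $m\ge1$ a collection of $2^m$ sweeps with disjoint
intervals and costs at most $Cm$. Each has a compact subinterval $I$ on which the oriented angle at $c$ passes from
$\theta$ to $\theta/2$, staying between these values. On $I$ we have $c\in Z$ by (S2). By
Lemma~\ref{lem_clock}(4), the time of $c$ is at most $C_3m$, for a constant $C_3$.

The vectors which exit through $Z$ with angle in $[\theta/2,\theta]$ form a compact surface transverse to $\phi$.
Let $t$ be the time of $c$ at one end of $I$. The curve $\{\phi_t(v_s):s\in I\}$ has length at least a fixed
$\eta>0$. For otherwise it would stay in a small flow box, and the angle at $c$ could not change by $\theta/2$. After
decreasing $\eta$, the same holds with $t$ replaced by its integer part.

By the pigeonhole principle, there is an integer $j\le C_3m$ such that
\[
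{\rm length}\,\{\phi_j(v_s):0\le s\le\pi\}\ \ge\ \frac{\eta\,2^m}{C_3m+1}.
\]
These integers tend to infinity with $m$. Theorem~\ref{thm_Y} gives
$h_{\rm top}(\phi_1)\ge(\log2)/C_3>0$. The second statement now follows from Lemma~\ref{lem_ray}.
\qed

We say that a closed geodesic {\em has conjugate points} if some non-zero solution of the normal linearised equation
along its infinite iterate vanishes twice.

\begin{cor}\label{cor_bound}
Suppose that the entropy is zero and that every simple closed geodesic has conjugate points. Then the lengths of all
simple geodesic arcs, and hence of all simple closed geodesics, are bounded.
\end{cor}
\pf
Suppose not. Centre longer and longer simple arcs at their midpoints and pass to a limit. The limit is a complete
geodesic which does not cross itself. It is a simple closed geodesic or, by Theorem~\ref{thm_main}, spirals onto one.
In both cases there are simple arcs which follow a simple closed geodesic $\sigma$ arbitrarily closely for arbitrarily
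many turns.

In coordinates along $\sigma$, these arcs solve an equation $u''=F(x,u,u')$ which has period $L$ in $x$. The difference
$u(x+L)-u(x)$ has no zero. It solves a linear equation whose coefficients are as close as we like to those of the
linearised equation along $\sigma$. Take an interval with two conjugate points of $\sigma$ in its interior. Every nearby
linear equation has a solution with two zeros there. By Sturm's separation theorem all its solutions vanish somewhere in
the interval, a contradiction.
\qed

Without the hypothesis on conjugate points, one still obtains the following.

\begin{cor}
Suppose that the entropy is zero. Let $\mu$ be a weak limit of the normalised length measures in $U$ of simple geodesic
arcs whose lengths tend to infinity. Then $\mu$-almost every vector is tangent to a simple closed geodesic.
\end{cor}
\pf
The measure $\mu$ is invariant, and the geodesics in its support do not cross themselves. Almost all of them are
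recurrent. By Theorem~\ref{thm_main}, a recurrent geodesic which does not cross itself is closed.
\qed

\begin{rem}{\em
Lima and Sarig \cite{LS} proved that a $C^\infty$ flow without zeros on a closed three-manifold, with entropy $h>0$, has at
least $c\,e^{hL}/L$ closed orbits of period at most $L$, for some $c>0$ and all large $L$. By Theorem~\ref{thm_main}, a
single simple ray which does not converge to a closed geodesic therefore forces exponentially many closed geodesics. This
holds even for affine connections, whose geodesics need not be critical points of any length.
}\end{rem}

\begin{rem}{\em
We have not decided whether zero entropy alone bounds the lengths of the simple {\em closed} geodesics of a Riemannian
sphere. By Theorem~\ref{thm_main}, in a counterexample the long geodesics could accumulate only on closed geodesics and on
geodesics spiralling between closed ones. Our argument uses a transverse measure without atoms and does not reach that case.
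}\end{rem}

\end{document}
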